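\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eqd}{\stackrel{d}{=}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\textbf{\large Nonparametric Identification of a Factor Model\\ with Two More Measurements than Factors}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Existing identification results for $r$ latent abilities with unknown, nonlinear and noisy measurement equations use at least $2r+1$ measurements. We show that $r+2$ suffice for generic ability distributions. Each measurement depends on a linear index of the abilities through an unknown conditional distribution that admits a Stein operator. This covers transformation models with unknown links and errors, exponential families, counts, and nonclassical misreporting. The factors, the joint distribution of abilities, the measurement distributions and the slope coefficients are identified up to the unavoidable normalizations. More precisely, we attach an integer $d\le r$ to the ability distribution and prove that the number of measurements that guarantees identification is exactly $r+1+\max\{1,d\}$. Generic distributions have $d=0$, and normal distributions have $d=r$. The proof takes repeated commutators of moment conditions built from internal instruments.
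\end{abstract}

\section{Introduction}

Studies of student achievement and skill formation infer several latent abilities from a few test scores. When scores are linear in the abilities, some scores can serve as instruments for others \citep{Mad}. \citet{HLM} develop this approach for a fixed number $J$ of measurements. They are motivated by the fact that the normalizations used in practice are often arbitrary. Linearity is open to the same objection. Test scores have no natural cardinal scale, and monotone rescalings can reverse empirical conclusions \citep{BL}. One would like to know what the data reveal about abilities when the measurement equations are unknown, and how many measurements this takes.

The available answers need $2r+1$ measurements for $r$ abilities. The argument of \citet{HS}, applied to skill formation by \citet{CHS}, uses two disjoint blocks that are each informative about all abilities, and one further measurement. \citet{Fre} studies panels with interactive effects and unknown monotone structural functions under the same count. The Kruskal-type condition of \citet{Hu} requires at least $2r+2$ measurements. Under these rules, six scores support only two abilities.

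We show that six scores can support four. Theorem \ref{T1} establishes identification from $r+2$ measurements. The abilities may be dependent, their distribution is unknown, and so is the distribution of each score given its index. No measurement has to be dedicated to one ability. The maintained restrictions are that abilities have an exponential moment, and that measurement distributions admit Stein operators on a given space of test functions. The theorem also covers nongeneric ability distributions, using more measurements but never more than $2r+1$. Theorem \ref{T2} adds regressors that may be correlated with ability.

We then show that the count is exact. With $r+1$ measurements, any two generic ability distributions on a ball can be made observationally equivalent (Theorem \ref{T3}). Each additional measurement required for nongeneric distributions is also necessary, even in the linear model (Theorem \ref{T4}).

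Counts below $2r+1$ are known when errors are additive on a known scale. In the linear model, the condition of \citet{AR} can be relaxed generically to the bound $(J-r)^2>J+r$ \citep{BtB}. Non-normality reduces the count further \citep{Rei,BR,BM}. \citet{GLL} remove additive noise of unknown distribution from a general multivariate signal. These arguments rely on additivity, which is not available here. At the other extreme, binary measurements do not give point identification when the ability distribution is unrestricted \citep{CX}. Our assumptions are not nested with those of \citet{HS} and \citet{Fre}. Those papers use completeness conditions where we use Stein operators, and the former needs no index structure.

Several ingredients are borrowed. The operators come from \citet{Stein}, and the formulas for counts and exponential families from \citet{Rob} and \citet{Hud}. Our moment conditions extend the quasi-differencing of \citet{ALS}. Their solutions form the derivation algebra of a tensor, which \citet{BKW} use to find hidden sparsity in finite arrays. Eliminating unknown terms one at a time is the device behind the Darmois--Skitovich theorem \citep[see][]{KLR}. We combine it with Grothendieck's description of differential operators by commutators. The proof of Theorem \ref{T3} is a back-and-forth construction of the kind used for tensors by \citet{HSn}.

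Section 2 presents the model and the identification results, and Section 3 the lower bounds. Section 4 discusses what remains open. All proofs are in the Appendix.

\section{Model and identification}

For each subject we observe $y=(y_1,\dots,y_J)'$, where $y_j$ takes values in a Borel set $\cY_j\subseteq\RR$. The subject has abilities $\lambda\in\RR^r$ with distribution $\mu$. Measurement $j$ has a nonrandom vector of factors $f_j\in\RR^r$ and an index $z_j=f_j'\lambda$, which lies almost surely in an open interval $I_j$. The model is
\begin{equation}
\Pr(y\in S_1\times\dots\times S_J\mid\lambda)=\prod_{j=1}^J K_j(S_j\mid z_j), \label{model}
\end{equation}
where $K_j$ is an unknown Markov kernel from $I_j$ to $\cY_j$. The linear factor model with independent errors is the case $y_j=z_j+u_j$. Regressors are added in Section \ref{sec:reg}.

Let $F$ be the $J\times r$ matrix with rows $f_j'$, and let $F_A$ collect the rows in a set $A$. We say that $F$ is in \emph{general position} if every $r$ rows are linearly independent. The space of \emph{relations} is $\cN=\{\ell\in\RR^J:F'\ell=0\}$. Primes denote transposes, and $\partial$ denotes the derivative of a function of one variable.

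\subsection{Measurement distributions}

A \emph{test space} on $\cY$ is a linear space $\cD$ of bounded Borel functions with two properties. It is spanned by its nonnegative members, and no nonzero finite signed measure integrates all its members to zero. Examples are the Schwartz functions on $\RR$, the smooth compactly supported functions on an open interval, the finitely supported sequences, and the polynomials on $[0,1]$.

For a kernel $K$, write $K\psi(z)=\int\psi(y)K(dy\mid z)$. A linear map $D:\cD\to\cD$ is a \emph{Stein operator} for $K$ if
\begin{equation}
KD\psi(z)=z\,K\psi(z)\qquad\text{for all }\psi\in\cD,\ z\in I. \label{stein}
\end{equation}
In words, if a function of the index has an unbiased estimator in $\cD$, then so does its product with the index. The kernel is \emph{regular} if it has a Stein operator, every $K\psi$ is continuously differentiable, and Stein's equation is solvable: for every $z\in I$,
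\begin{equation}
K\psi(z)=0\quad\Longrightarrow\quad \psi=(D-z)\chi\ \text{ for some }\chi\in\cD. \label{solve}
\end{equation}

In the first example, a smooth function is called \emph{temperate} if it and each of its derivatives grow at most polynomially.

\begin{example}[Transformation models]\label{E1}
Let $\cD$ be the Schwartz space and $y=g(z+u)$, with $u$ independent of $z$. Here $g$ is an increasing bijection of $\RR$, and $g$ and $g^{-1}$ are temperate. The characteristic function $\varphi$ of $u$ is smooth and has no real zeros, $\partial\varphi/\varphi$ is temperate, and $|\varphi(s)|\le C|\varphi(t)|$ whenever $|s|\ge|t|$. Normal, logistic, Laplace, Gumbel and gamma errors qualify. So do finite scale mixtures of normals, and independent sums of any of these.
\end{example}

\begin{example}[Exponential families and counts]\label{E2}
Let $\cY$ be an open interval and $\cD=C_c^\infty(\cY)$. Let $y$ have density proportional to $h(y)e^{zt(y)}$, where $h>0$ and $t$ are smooth and $\partial t$ has no zeros. This includes $y=g(z+u)$ with normal $u$ and any smooth diffeomorphism $g:\RR\to\cY$. For counts, let $\cD$ be the finitely supported sequences, and let $\Pr(y=n\mid z)$ be proportional to $h_nz^n$, with $z>0$ and all $h_n>0$.
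\end{example}

\begin{example}[Nonclassical misreporting]\label{E3}
Take a score $y^*$ from Example \ref{E1}. Let $\kappa\ge0$ be any Schwartz function on $\RR^2$ such that $\pi(y^*)=\int\kappa(y^*,y)\,dy$ satisfies $\sup\pi<1/2$. The score is reported correctly with probability $1-\pi(y^*)$. Otherwise the report has density $\kappa(y^*,\cdot)/\pi(y^*)$.
\end{example}

\begin{example}[A dense class]\label{E4}
Let $\cY=[0,1]$, let $\cD$ be the polynomials, and let $I$ be bounded. Take any kernel for which $\psi\mapsto K\psi$ is a bijection onto the polynomials in $z$.
\end{example}

\begin{proposition}\label{P1}
The kernels in Examples \ref{E1}--\ref{E4} are regular. Every continuous conditional density on $[0,1]\times\bar I$ is a uniform limit of conditional densities from Example \ref{E4}.
\end{proposition}

The test spaces $\cD_1,\dots,\cD_J$ are fixed from now on. They play the role of a smoothness class. The Stein operators are unknown, as are the functions $g,\varphi,h,t$ and $\kappa$ in the examples.

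A \emph{structure} is a list $(r,F,\mu,K_1,\dots,K_J)$ such that $Ee^{\epsilon\|\lambda\|}<\infty$ for some $\epsilon>0$ and each $K_j$ has a Stein operator $D_j$ on $\cD_j$. A structure is \emph{identified} if every structure with $\tilde r\le r$ factors that generates the same distribution of $y$ has $\tilde r=r$ and
\begin{equation}
(\tilde y,\tilde z_1,\dots,\tilde z_J)\eqd(y,\alpha_1z_1+\gamma_1,\dots,\alpha_Jz_J+\gamma_J) \label{equiv}
\end{equation}
for some constants $\alpha_j\neq0$ and $\gamma_j$. The restriction $\tilde r\le r$ is needed because part of a measurement error can be relabelled as an additional ability.

Under the conditions below, \eqref{equiv} gives $\tilde K_j(\cdot\mid\alpha_jz_j+\gamma_j)=K_j(\cdot\mid z_j)$ almost surely. It also gives $\tilde FH=\diag(\alpha)F$ and $\tilde\lambda\eqd H\lambda+h$ for some vector $h$ and nonsingular matrix $H$. Only the coordinates of $\lambda$ and the origin and unit of each index remain free, and no data could determine these.

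\subsection{Internal instruments}

If $\ell\in\cN$, then $\sum_j\ell_jz_j=0$. Conditional independence and \eqref{stein} therefore give
\begin{equation}
\sum_{j=1}^J\ell_j\,E\Big[D_j\psi_j(y_j)\prod_{k\ne j}\psi_k(y_k)\Big]=0\qquad\text{for all }\psi_k\in\cD_k. \label{iv}
\end{equation}
For a linear measurement with $N(0,\sigma^2)$ error, $D\psi=y\psi-\sigma^2\partial\psi$. If one formally sets $\psi_j=1$ whenever $\ell_j\ne0$, then \eqref{iv} says that the remaining measurements are valid instruments for the residual $\ell'y$. This is the moment condition in \citet{HLM}. In \eqref{iv}, however, a measurement can enter the residual and act as an instrument at the same time.

Since the $D_j$ are unknown, consider the equation
\begin{equation}
\sum_{j=1}^JE\Big[B_j\psi_j(y_j)\prod_{k\ne j}\psi_k(y_k)\Big]=0\qquad\text{for all }\psi_k\in\cD_k, \label{der}
\end{equation}
in unknown linear maps $B_j:\cD_j\to\cD_j$. This equation is linear, and it involves only the distribution of the data. Moreover, the componentwise commutator of two solutions is again a solution.

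That property explains both counts. In general position, a relation involves at least $r+1$ measurements. To isolate one measurement with a single commutator, we need two relations that share only that measurement, and this takes $2r+1$ measurements. But commutators can be repeated. With $r+2$ measurements, each one is absent from some relation, so unwanted measurements can be removed one at a time. We show that this forces a rival Stein operator to act as a differential operator in the true index. The next condition rules out operators of positive order.

\subsection{Identification}

Let $\Omega=\{\lambda:f_j'\lambda\in I_j\text{ for all }j\}$. Call $v\in\RR^r$ an \emph{additive direction} if there are continuous functions $c_j$ on $I_j$ such that
\begin{equation}
\int\Big\{v'\nabla\phi(\lambda)+\phi(\lambda)\sum_{j=1}^Jc_j(f_j'\lambda)\Big\}\,d\mu(\lambda)=0\qquad\text{for all }\phi\in C_c^1(\Omega). \label{add}
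\end{equation}
If $\mu$ has a smooth positive density $m$ on $\Omega$, this says that
\begin{equation}
v'\nabla\log m(\lambda)=\sum_{j=1}^Jc_j(f_j'\lambda). \label{add2}
\end{equation}
The additive directions form a linear space $\cE$. We call $d=\dim\cE$ the \emph{defect}.

\begin{theorem}\label{T1}
Consider a structure with $r\ge2$. If

\noindent (a) each kernel $K_j$ is regular,

\noindent (b) $F$ has rank $r$ after the deletion of any two rows, and $\rank F_A+\rank F_{A^c}>r$ for every nonempty proper subset $A$ of $\{1,\dots,J\}$,

\noindent (c) the support of $\mu$ is the closure of a connected open set, and

\noindent (d) either $d=0$, or $F$ is in general position and $J\ge r+d+1$,

\noindent then the structure is identified. In particular, under (a) and (c) and with $F$ in general position, it is identified whenever
\[
J\ \ge\ r+1+\max\{1,d\}.
\]
\end{theorem}

Conditions (a)--(d) are imposed only on the true structure, and not on its rivals. Condition (b) replaces the row deletion condition of \citet{AR}. Its second part says that the measurements do not split into two batteries that test separate abilities. It holds in general position when $J\ge r+2$, and it also allows zeros in $F$. Condition (c) does not require a density.

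For condition (d), note that \eqref{add2} asks a function of $r$ variables to be a finite sum of functions of one variable. The next result confirms that this is rare.

\begin{proposition}\label{P2}
Let $r\ge2$.

\noindent (i) If the support of $\mu$ is a compact subset of $\Omega$, then $d=0$.

\noindent (ii) Let $m$ be any smooth positive density on $\Omega=\RR^r$, and let $\eta\in C_c^\infty(\RR^r)$ be nonzero. The density proportional to $me^{\epsilon\eta}$ has $d=0$ for all but at most $r$ real values of $\epsilon$.

\noindent (iii) Let $\mu$ be a mixture, with positive weights, of two normal distributions with nonsingular covariances $\Sigma_1$ and $\Sigma_2$. If $M=\Sigma_1^{-1}-\Sigma_2^{-1}$ does not vanish identically on any $f_j^\perp$, then $\cE\subseteq\ker M$. In particular, $d=0$ if $\Sigma_1-\Sigma_2$ is nonsingular.
\end{proposition}

A normal distribution has $d=r$, because $\nabla\log m$ is affine. For such distributions the bound in Theorem \ref{T1} becomes the familiar $2r+1$.

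\subsection{The factor-augmented model}\label{sec:reg}

Now let
\begin{equation}
z_j=x_j'\beta+f_j'\lambda,\qquad x=(x_1',\dots,x_J')'\in\RR^{Jp}, \label{reg}
\end{equation}
with $I_j=\RR$, and let \eqref{model} hold conditionally on $(x,\lambda)$. A structure now includes $\beta$ and the conditional distributions $\mu_x$ of $\lambda$ given $x$. Each $\mu_x$ has an exponential moment. The dependence between $\lambda$ and $x$ is unrestricted, as in fixed effects analysis.

\begin{theorem}\label{T2}
Let $r\ge2$. Under conditions (a) and (b) of Theorem \ref{T1}, suppose that

\noindent (i) for $x$ in a set of positive probability, $\mu_x$ has support $\RR^r$ and satisfies condition (d);

\noindent (ii) $\beta\ne0$, and $x$ is not concentrated on a proper affine subspace of $\RR^{Jp}$.

\noindent Then every structure with $\tilde r\le r$ that generates the same distribution of $(x,y)$ has $\tilde r=r$ and
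\[
\tilde\beta=\alpha\beta,\qquad\tilde F=FH,\qquad(x,\tilde y,\tilde z)\eqd(x,y,\alpha z+\gamma)
\]
for a scalar $\alpha\ne0$, a nonsingular matrix $H$ and a vector $\gamma$. If both structures are transformation models as in Example \ref{E1}, then $\tilde g_j^{-1}=\alpha g_j^{-1}+b_j$ and $\tilde u_j\eqd\alpha u_j+b_j-\gamma_j$ for some constants $b_j$.
\end{theorem}

Thus, for generic ability distributions, $r+2$ measurements identify every component of
\[
y_j=g_j(x_j'\beta+f_j'\lambda+u_j)
\]
up to normalization. The normalized factors of \citet{HLM} depend on $F$ only through its column space. They are therefore point identified without knowledge of the links $g_j$ or of the error distributions.

\section{On using fewer measurements}

We now show that the bound in Theorem \ref{T1} cannot be lowered. With $r+1$ measurements there is only one relation, up to scale, and no measurement can be eliminated. The resulting failure of identification is severe.

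\begin{theorem}\label{T3}
Let $r\ge2$ and $J=r+1$, and let $F$ be in general position. Let each $\cD_j$ be the polynomials on $[0,1]$. Among probability densities on the closed unit ball of $\RR^r$, with the $L^1$ metric, there is a dense $G_\delta$ set $\mathcal G$ with the following property. For any $\mu,\tilde\mu\in\mathcal G$ there are regular kernels $K_j$ and $\tilde K_j$ such that $(r,F,\mu,K)$ and $(r,F,\tilde\mu,\tilde K)$ generate the same distribution of $y$. Both structures satisfy conditions (a) and (c) and have $d=0$. Their kernels have continuous densities between $1/2$ and $3/2$.
\end{theorem}

Because $\mathcal G$ is dense, the two distributions can be chosen to give $z_1$ different kurtosis, which rules out \eqref{equiv}. The theorem does not exclude identification from $r+1$ measurements in narrower models, such as the non-normal linear model.

The second result concerns positive defects.

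\begin{theorem}\label{T4}
Let $r+2\le J\le2r$, and let $F$ be in general position. There is a structure with $y_j=z_j+u_j$ and normal errors that satisfies conditions (a)--(c), has $d=J-r$, and is not identified.
\end{theorem}

Here the test spaces can be those of Example \ref{E1} or Example \ref{E2}. Together, Theorems \ref{T1}, \ref{T3} and \ref{T4} settle the count. Consider structures in general position that satisfy (a) and (c) and have defect at most $d$, where $0\le d\le r$. The smallest $J>r$ that guarantees identification for every choice of test spaces is $r+1+\max\{1,d\}$.

\section{Conclusions and Discussion}

Internal instruments remain useful when the measurement equations are unknown. In the models studied here, $2r+1$ measurements are needed only in the worst case, which includes normal abilities. For generic ability distributions, two more measurements than abilities are enough.

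Three questions remain. First, we have not studied estimation, and convergence rates will depend on how much the kernels smooth. Second, our count is sharp over all distributions with a given defect, but a particular distribution may need fewer measurements. For instance, independent abilities with smooth positive densities and one dedicated measurement each have $d=r$, and we do not know their exact requirement. Third, the proof relies on the linearity of the indices. It would be valuable to have a version for nonlinear technologies of skill formation.

\appendix
\section{Proofs}

The first five lemmas concern a structure that satisfies (a)--(c). Let $O$ be the open set in (c). Since $\Omega$ is open and convex and $\mu(\Omega)=1$, we have $O\subseteq\Omega$. Condition (b) implies $f_j\ne0$, so $f_j'O$ is an open interval. Let $T_j$ be its closure in $I_j$. Then $z_j\in T_j$ almost surely, and a continuous function of $z_j$ that vanishes almost surely vanishes on $T_j$. For each $z\in I_j$, some $\psi\in\cD_j$ has $K_j\psi(z)\ne0$, by the definition of a test space.

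For a linear map $B$ on $\cD_j$, put $\delta B=BD_j-D_jB$. By \eqref{stein},
\begin{equation}
K_j(\delta B)\psi(z)=K_jB(D_j-z)\psi(z). \label{delta}
\end{equation}
Write $K_jB\equiv0$ if $K_jB\psi$ vanishes on $T_j$ for every $\psi$. By \eqref{delta}, $K_jB\equiv0$ implies $K_j\delta B\equiv0$.

Let $\mathfrak g$ be the set of solutions $B=(B_1,\dots,B_J)$ of \eqref{der}. Let $P$ be the expectation functional on the algebraic tensor product $\cD_1\otimes\dots\otimes\cD_J$. Let $\widehat B$ be the sum over $j$ of $B_j$ acting on the $j$th factor. Then $B\in\mathfrak g$ means $P\widehat B=0$. Maps on different factors commute, so $\widehat B\widehat C-\widehat C\widehat B$ is the operator attached to the componentwise commutator of $B$ and $C$. Hence $\mathfrak g$ is closed under commutators. By \eqref{iv},
\begin{equation}
B\in\mathfrak g,\ \ell\in\cN\quad\Longrightarrow\quad(\ell_1\delta B_1,\dots,\ell_J\delta B_J)\in\mathfrak g. \label{comm}
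\end{equation}

\begin{lemma}\label{L1}
Let $\rank F_A=r$ and let $b$ be a Borel function. Suppose that for every product $a(\lambda)=\prod_{k\in A}K_k\psi_k(f_k'\lambda)$, the function $ba$ is essentially bounded and $\int ba\,d\mu=0$. Then $b=0$ almost surely.
\end{lemma}

\begin{proof}
Replacing $\psi_k$ by $D_k^{n_k}\psi_k$ multiplies $a$ by $\prod_kz_k^{n_k}$. These monomials span the polynomials in $\lambda$, so all moments of the signed measure $ba\,d\mu$ vanish. Because $\mu$ has an exponential moment, the Fourier transform of this measure is real analytic. It is therefore zero, and $ba=0$ almost surely. The open sets $\{a\ne0\}$ cover $\Omega$, and countably many of them suffice.
\end{proof}

\begin{lemma}\label{L2}
If $K_j\delta^2B\equiv0$, there are continuous functions $w$ and $c$ on $T_j$ such that
\[
K_jB\psi=w\,\partial K_j\psi+c\,K_j\psi,\qquad K_j(\delta B)\psi=w\,K_j\psi
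\]
on $T_j$ for all $\psi$. The function $w$ is $C^1$ on $f_j'O$. If $K_j\delta B\equiv0$, then $w=0$ and $c$ is $C^1$ on $f_j'O$.
\end{lemma}

\begin{proof}
Drop the subscript and fix $z\in T$. If $\psi=(D-z)\chi$, then $K\psi(s)=(s-z)K\chi(s)$, so $\partial K\psi(z)=K\chi(z)$. Two applications of \eqref{solve} now show that $K\psi(z)=\partial K\psi(z)=0$ implies $\psi\in(D-z)^2\cD$. By \eqref{delta}, the functional $\psi\mapsto KB\psi(z)$ vanishes on $(D-z)^2\cD$. It is therefore a linear combination of $\partial K\psi(z)$ and $K\psi(z)$. This gives the first formula, and \eqref{delta} gives the second.

Near any point, choose $\psi$ with $K\psi\ne0$. Then $w=K(\delta B)\psi/K\psi$ and $c=(KB\psi-w\,\partial K\psi)/K\psi$. The remaining claims follow from these expressions.
\end{proof}

\begin{lemma}\label{L3}
Let $w_j\in C^1(f_j'O)$ satisfy $\sum_j\ell_jw_j(f_j'\lambda)=0$ for all $\lambda\in O$ and $\ell\in\cN$. Then there are unique $\alpha\in\RR$ and $v\in\RR^r$ such that $w_j(z)=\alpha z+f_j'v$ for all $j$.
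\end{lemma}

\begin{proof}
Fix $\lambda\in O$ and let $\Delta=\diag(\partial w_j(f_j'\lambda))$. Differentiation shows that the columns of $\Delta F$ lie in $\cN^\perp$, the column space of $F$. So $\Delta F=FM$ for some $M$, and $f_j$ is an eigenvector of $M'$ with eigenvalue $\Delta_{jj}$. Eigenspaces for distinct eigenvalues are linearly independent, so the second part of (b) forces all $\Delta_{jj}$ to be equal.

Choose two linearly independent vectors $f_j$ and $f_k$. The common value of the diagonal entries is a function of $f_j'\lambda$ alone and also of $f_k'\lambda$ alone. It is thus locally constant, and equals a constant $\alpha$ on the connected set $O$. Hence $w_j(z)=\alpha z+\gamma_j$ with $\gamma\in\cN^\perp$. Since $F$ has rank $r$, we have $\gamma=Fv$ for a unique $v$.
\end{proof}

\begin{lemma}\label{L4}
Let $B\in\mathfrak g$ satisfy $K_j\delta^2B_j\equiv0$ for all $j$, and let $w_j,c_j$ be the functions in Lemma \ref{L2}. Then $w_j(z)=\alpha z+f_j'v$ for some $\alpha$ and $v$. If $\alpha=0$, then $v\in\cE$.
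\end{lemma}

\begin{proof}
Let $a=\prod_{j=1}^JK_j\psi_j(f_j'\lambda)$ and $\ell\in\cN$. By \eqref{comm}, $\int a\sum_j\ell_jw_j(z_j)\,d\mu=0$. The integrand is essentially bounded because $w_jK_j\psi_j=K_j(\delta B_j)\psi_j$. Lemma \ref{L1} and continuity give $\sum_j\ell_jw_j(f_j'\lambda)=0$ on $O$. Lemma \ref{L3} then gives the first claim.

Suppose $\alpha=0$. Extend each $c_j$ continuously to $I_j$, and put $c=\sum_jc_j(f_j'\lambda)$ and $G=v'\nabla a+ca$. Almost surely,
\[
G=\sum_jK_jB_j\psi_j(z_j)\prod_{k\ne j}K_k\psi_k(z_k).
\]
So $G$ is essentially bounded, and $\int G\,d\mu=0$ by \eqref{der}. For a polynomial $\phi$, the function $\phi a$ is a linear combination of products of the same form as $a$. Therefore
\begin{equation}
\int(\phi\,G+a\,v'\nabla\phi)\,d\mu=0. \label{weak}
\end{equation}
The real analytic function $t\mapsto\int e^{it'\lambda}(G+i\,t'v\,a)\,d\mu$ thus has zero Taylor series at the origin, and vanishes identically. Fourier inversion extends \eqref{weak} to $\phi\in C_c^\infty(\RR^r)$, and approximation extends it to $C_c^1(\RR^r)$.

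If $\phi_0\in C_c^1(\Omega)$ is supported in $\{a\ne0\}$, taking $\phi=\phi_0/a$ in \eqref{weak} gives \eqref{add} for $\phi_0$. The function $c$ does not depend on $a$, and the sets $\{a\neq0\}$ cover $\Omega$. A partition of unity gives \eqref{add} in general.
\end{proof}

From here on, tildes mark a second structure with the same distribution of $y$.

\begin{lemma}\label{L5}
Suppose that for each $j$ in a set $A$ there is a Borel function $c_j$ with $K_j\tilde D_j\psi=c_jK_j\psi$ on $T_j$ for all $\psi$. Then $(y,(c_j(z_j))_{j\in A})\eqd(\tilde y,(\tilde z_j)_{j\in A})$.
\end{lemma}

\begin{proof}
Take nonnegative $\psi_j\in\cD_j$, and integers $n_j\ge0$ with $n_j=0$ outside $A$. Computing $E\prod_j\tilde D_j^{n_j}\psi_j(y_j)$ under each structure gives
\[
E\Big[\prod_{j\in A}c_j(z_j)^{n_j}\prod_{j=1}^J\psi_j(y_j)\Big]=E\Big[\prod_{j\in A}\tilde z_j^{\,n_j}\prod_{j=1}^J\psi_j(\tilde y_j)\Big].
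\]
The left side converges absolutely, since $c_j^{n_j}K_j\psi_j$ is bounded on $T_j$. The two sides are the moments of two finite positive measures on $\RR^A$. The second measure has an exponential moment, so it is determined by its moments, and the measures coincide. Linearity removes the sign restriction on the $\psi_j$. Finally, apply the separation property of the test spaces to one coordinate at a time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\tilde\cN$ be the space of relations of the second structure. Since $\tilde r\le r$, we have $\dim\tilde\cN\ge J-r\ge2$. By \eqref{iv} for that structure, $(\tilde\ell_j\tilde D_j)_j\in\mathfrak g$ for every $\tilde\ell\in\tilde\cN$. Let $A$ be the set of $j$ such that $\tilde\ell_j\ne0$ for some $\tilde\ell\in\tilde\cN$.

\medskip\noindent\emph{Step 1: each $\tilde D_j$ with $j\in A$ has finite order.}
Fix $j\in A$ and choose $\tilde\ell\in\tilde\cN$ with $\tilde\ell_j=1$. For each $k\ne j$, condition (b) puts $f_j$ in the span of the rows other than $j$ and $k$. So there is $\ell^{(k)}\in\cN$ with $\ell^{(k)}_j=1$ and $\ell^{(k)}_k=0$. Starting from $(\tilde\ell_i\tilde D_i)_i$, apply \eqref{comm} once with each $\ell^{(k)}$. The result has $\delta^{J-1}\tilde D_j$ in position $j$ and zero elsewhere. Lemma \ref{L1}, applied to the measurements other than $j$, gives $K_j\delta^{J-1}\tilde D_j\equiv0$.

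Define the \emph{order} of $j$ as the least $n\ge0$ with $K_j\delta^{n+1}\tilde D_j\equiv0$. Let $A_n$ be the set of $j\in A$ of order $n$. Let $\tilde\cN_n$ consist of the members of $\tilde\cN$ supported on $A_0\cup\dots\cup A_n$. Then $\tilde\cN_{J-2}=\tilde\cN$.

\medskip\noindent\emph{Step 2: relations of order zero give true relations.}
For $j\in A_0$, Lemma \ref{L2} gives
\begin{equation}
K_j\tilde D_j\psi=c_jK_j\psi\quad\text{on }T_j, \label{zero}
\end{equation}
with $c_j$ of class $C^1$ on $f_j'O$. So Lemma \ref{L5} applies to $A_0$. Combining it with conditional independence in the second structure, we get
\[
E\prod_k\psi_k(y_k)=E\Big[\tilde K_j\psi_j(c_j(z_j))\prod_{k\ne j}\psi_k(y_k)\Big].
\]
Conditioning on $\lambda$ and using Lemma \ref{L1} gives $K_j\psi(z_j)=\tilde K_j\psi(c_j(z_j))$ almost surely, for each $\psi$. If $c_j$ were constant on an open subinterval of $T_j$, every $K_j\psi$ would be constant there, contradicting \eqref{stein}. So $\{\partial c_j\ne0\}$ is open and dense in $f_j'O$. Its preimage is open and dense in $O$. We can therefore choose $\lambda_0\in O$ with $\rho_j:=\partial c_j(f_j'\lambda_0)\ne0$ for all $j\in A_0$.

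For $\tilde\ell\in\tilde\cN_0$, Lemma \ref{L5} and continuity give
\begin{equation}
\sum_{j\in A_0}\tilde\ell_jc_j(f_j'\lambda)=0\quad\text{on }O. \label{rel}
\end{equation}
Differentiating at $\lambda_0$ shows that $\tilde\ell\mapsto(\rho_j\tilde\ell_j)_{j\in A_0}$, extended by zeros, is a linear injection
\begin{equation}
\tilde\cN_0\longrightarrow\{\ell\in\cN:\ell\text{ is supported on }A_0\}. \label{inj}
\end{equation}

\medskip\noindent\emph{Step 3: relations of positive order give additive directions.}
By (b), no coordinate vanishes on all of $\cN$. So we can fix $\ell\in\cN$ with no zero entry. Let $n\ge1$. For $j\in A_n$, Lemma \ref{L2} gives $K_j(\delta^n\tilde D_j)\psi=s_jK_j\psi$, where the function $s_j$ is not identically zero on $T_j$.

Let $\tilde\ell\in\tilde\cN_n$. By \eqref{comm}, the maps $B_j=\tilde\ell_j\ell_j^{n-1}\delta^{n-1}\tilde D_j$ satisfy the hypotheses of Lemma \ref{L4}. Hence there are $\alpha$ and $v$, depending linearly on $\tilde\ell$, such that on $T_j$
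\begin{equation}
\alpha z+f_j'v=\begin{cases}\tilde\ell_j\,\ell_j^{n-1}s_j(z),&j\in A_n,\\ 0,&j\notin A_n.\end{cases} \label{symbol}
\end{equation}

Suppose $\alpha\ne0$ for some $\tilde\ell$. Then $A_n=\{1,\dots,J\}$, so $\tilde\cN_n=\tilde\cN$, and every $s_j$ is affine with nonzero slope. Comparing slopes in \eqref{symbol} shows that each member of $\tilde\cN$ is determined by its value of $\alpha$. This contradicts $\dim\tilde\cN\ge2$.

So $\alpha=0$ always, and Lemma \ref{L4} shows that $\tilde\ell\mapsto v$ maps $\tilde\cN_n$ into $\cE$. By \eqref{symbol}, its kernel is $\tilde\cN_{n-1}$, and $Fv$ is supported on $A_n$. The sets $A_n$ are disjoint, so the images for different $n$ are linearly independent. Summing over $n\ge1$ gives
\begin{equation}
\dim\tilde\cN-\dim\tilde\cN_0\le d. \label{count}
\end{equation}

\medskip\noindent\emph{Step 4: all relations have order zero.}
If $d=0$, then \eqref{count} gives $\tilde\cN=\tilde\cN_0$. Otherwise $F$ is in general position and $J-r>d$. Suppose $\tilde\cN\ne\tilde\cN_0$. Step 3 then produces $v\ne0$ with $f_j'v=0$ for all $j\in A_0$. By general position, $A_0$ has fewer than $r$ elements, and the rows of $F_{A_0}$ are linearly independent. So $\tilde\cN_0=\{0\}$ by \eqref{inj}. Now \eqref{count} gives $J-r\le d$, a contradiction.

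\medskip\noindent\emph{Step 5: conclusion.}
The map \eqref{inj} now embeds $\tilde\cN$, of dimension at least $J-r$, in $\cN$, of dimension $J-r$. It is therefore onto $\cN$, and $\rank\tilde F=\tilde r=r$. Since $\cN$ contains a vector with no zero entry, $A_0=\{1,\dots,J\}$. By \eqref{rel}, the functions $c_j/\rho_j$ satisfy the hypothesis of Lemma \ref{L3}. So $c_j(z)=\alpha_jz+\gamma_j$ with $\alpha_j=\rho_j\ne0$. Lemma \ref{L5} gives \eqref{equiv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Choose $x_0$ satisfying (i) at which the two conditional distributions of $y$ agree. The kernel $K_j(\cdot\mid x_{0j}'\beta+\cdot)$ is regular, with Stein operator $D_j-x_{0j}'\beta$. Shift the second structure in the same way and apply the proof of Theorem \ref{T1}. It gives $\tilde r=r$, $\cN=\diag(\alpha_j)\tilde\cN$ and, after undoing the shifts in \eqref{zero},
\[
K_j\tilde D_j\psi(z)=(\alpha_jz+\gamma_j)K_j\psi(z)\qquad\text{for all }z\in\RR.
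\]
This identity does not involve $x$. The proof of Lemma \ref{L5} therefore applies conditionally on almost every $x$, and gives $(x,\tilde y,\tilde z)\eqd(x,y,(\alpha_jz_j+\gamma_j)_j)$.

Take $\tilde\ell\in\tilde\cN$ with no zero entry. Then $\sum_j\tilde\ell_j\tilde z_j=\sum_j\tilde\ell_jx_j'\tilde\beta$ and $\sum_j\tilde\ell_j\alpha_jf_j=0$. Hence
\[
\sum_j\tilde\ell_j\{x_j'(\alpha_j\beta-\tilde\beta)+\gamma_j\}=0\quad\text{almost surely}.
\]
By (ii), $\alpha_j\beta=\tilde\beta$ for all $j$, so the $\alpha_j$ have a common value $\alpha$. Then $\tilde\cN=\cN$, and $F$ and $\tilde F$ have the same column space.

For transformation models, let $h=\tilde g_j^{-1}\circ g_j$. Then $h(z+u_j)\eqd\alpha z+\gamma_j+\tilde u_j$ for a dense set of real $z$. Let $q$ and $\tilde q$ be the smallest medians of $u_j$ and $\tilde u_j$. Since $h$ is continuous and strictly increasing, $h(z+q)=\alpha z+\gamma_j+\tilde q$ for all $z$. Both remaining claims follow.
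\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We first define $\mathcal G$. Fix $j$ and a degree $k$, and let $p_1,\dots,p_n$ be a basis of the polynomials on $\RR^r$ of degree at most $k$. Put
\[
Q_{jk}(\mu)=\det\Big[\int p_a(\lambda)\,z_j^{\,b-1}\,d\mu\Big]_{a,b=1}^n.
\]
Choose $n$ points in the open ball with distinct values of $z_j$ and a nonsingular interpolation matrix for the $p_a$. Generic points have both properties. For the uniform distribution on these points, $Q_{jk}$ is a nonzero multiple of the interpolation determinant times a Vandermonde determinant, so it is nonzero. Smoothing gives a density $\nu$ with $Q_{jk}(\nu)\ne0$.

For any $\mu$, the function $Q_{jk}((1-t)\mu+t\nu)$ is then a nonzero polynomial in $t$. So the open set $\{Q_{jk}\ne0\}$ is dense. The densities that give positive mass to a given open subset of the ball also form an open dense set. By Baire's theorem, the set $\mathcal G$ of densities with full support and all $Q_{jk}\ne0$ is a dense $G_\delta$.

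Let $\mu,\tilde\mu\in\mathcal G$, and let $\mathcal P$ be the polynomials in one variable. Define the multilinear form $\Gamma(a_1,\dots,a_J)=\int\prod_ja_j(z_j)\,d\mu$ on $\mathcal P^J$, and define $\tilde\Gamma$ likewise. Both forms have the following property.

\medskip\noindent $(\ast)$ \emph{Fix $j$ and finite-dimensional spaces $U_k\subset\mathcal P$ for $k\ne j$. Every linear functional on $\bigotimes_{k\ne j}U_k$ is obtained by inserting some $a\in\mathcal P$ in position $j$. The set of such $a$ is an infinite-dimensional affine space.}

\medskip\noindent Indeed, the $r$ indices $z_k$ with $k\ne j$ are coordinates on $\RR^r$. So a nonzero element of the tensor product is a nonzero polynomial in $\lambda$. By the definition of $\mathcal G$, it is not orthogonal to all powers of $z_j$. The map from $\mathcal P$ to the dual of the tensor product is therefore onto, and its kernel has finite codimension.

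We now build finite-dimensional spaces $U_j,\tilde U_j\subset\mathcal P$ and isomorphisms $\tau_j:U_j\to\tilde U_j$ such that
\begin{equation}
\Gamma(a_1,\dots,a_J)=\tilde\Gamma(\tau_1a_1,\dots,\tau_Ja_J)\qquad\text{for all }a_j\in U_j. \label{iso}
\end{equation}
Start with the constants and $\tau_j1=1$. Given $j$ and $a\notin U_j$, property $(\ast)$ for $\tilde\Gamma$ supplies $\tilde a\notin\tilde U_j$ such that setting $\tau_ja=\tilde a$ preserves \eqref{iso}. Property $(\ast)$ for $\Gamma$ similarly lets us add any prescribed polynomial to $\tilde U_j$. Run through all $j$, all monomials and both sides in a single sequence. In the limit we obtain linear bijections $\tau_j$ of $\mathcal P$ that satisfy \eqref{iso} and $\tau_j1=1$.

Let $I_j=(-2\|f_j\|,2\|f_j\|)$, and let $L_0=1,L_1,\dots$ be the orthonormal Legendre polynomials on $[0,1]$. Define
\[
k_j(y\mid z)=1+\sum_{n\ge1}\epsilon_n\,z^nL_n(y),\qquad \tilde k_j(y\mid z)=1+\sum_{n\ge1}\epsilon_n\,(\tau_jz^n)L_n(y).
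\]
Choose $\epsilon_n>0$ so small that, in each series, the supremum norms of the terms sum to at most $1/2$. These are continuous conditional densities between $1/2$ and $3/2$. Expanding the products and using \eqref{iso} term by term gives
\[
\int\prod_jk_j(y_j\mid z_j)\,d\mu=\int\prod_j\tilde k_j(y_j\mid z_j)\,d\tilde\mu.
\]
For $n\ge1$ we have $K_jL_n=\epsilon_nz^n$ and $\tilde K_jL_n=\epsilon_n\tau_jz^n$, and both kernels fix the constants. So they belong to Example \ref{E4}, and are regular by Proposition \ref{P1}. Proposition \ref{P2}(i) gives $d=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $k=J-r\le r$. Choose a $k$-dimensional subspace $U\subseteq\RR^r$ on which $\sum_{j\le k}(f_j'v)^2$ is positive definite and which differs from every $f_j^\perp$. Let $\Delta$ be diagonal, with its first $k$ entries equal to $-\epsilon$ and its other $r$ entries equal to $1$. For small $\epsilon>0$, the matrix $G=-F'\Delta^{-1}F$ is positive definite on $U$. Let $\Pi$ be the orthogonal projection onto $U^\perp$. For large $s$, the matrix $G+s\Pi$ is positive definite. Call its inverse $\Phi$, so that $\Phi Gv=v$ for $v\in U$.

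Put $\Sigma=F\Phi F'+\Delta$. Since $\Sigma-\Delta$ is positive semidefinite, $\Sigma$ has at least $r$ positive eigenvalues. For $v\in U$ we have $\Sigma\Delta^{-1}Fv=F(v-\Phi Gv)=0$. So $\Sigma$ is positive semidefinite of rank $r$, with kernel $\Delta^{-1}FU$. Its range contains the columns of $F\Phi\Pi$, because $v'F'\Delta^{-1}F\Phi\Pi=-v'\Pi=0$ for $v\in U$.

Let $\eta$ be an equal mixture of the point mass at zero and $N(0,\Phi\Pi\Phi)$. Take $\xi\sim N(0,\Phi)$, $u\sim N(0,2I)$, $\tilde\xi\sim N(0,\Sigma)$ and $\tilde u\sim N(0,2I-\Delta)$, with all five vectors independent. Then
\[
F(\xi+\eta)+u\ \eqd\ (\tilde\xi+F\eta)+\tilde u.
\]
Both sides are linear models with $r$ factors, since $\tilde\xi+F\eta$ lies in the range of $\Sigma$. The conditional variances of $y_j$ given its index differ, so \eqref{equiv} fails.

The structure on the left satisfies (a)--(c), so Theorem \ref{T1} implies $d\ge k$. If $k=r$, then $d=k$. If $k<r$, the law of $\xi+\eta$ is a normal mixture with $M=\Phi^{-1}-(\Phi+\Phi\Pi\Phi)^{-1}$. Multiplying $Mv=0$ by $\Phi+\Phi\Pi\Phi$ shows that $\ker M=U$, which contains no $f_j^\perp$. Proposition \ref{P2}(iii) gives $d\le k$.
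\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
In every example $K\psi$ is smooth. Note also that if $K$ is regular and $R$ is a Markov operator that maps $\cD$ bijectively onto itself, then $\psi\mapsto KR\psi$ is regular, with Stein operator $R^{-1}DR$.

\emph{Example \ref{E1}.} Composition with $g$ is a bijection of the Schwartz space, so we may take $g$ to be the identity. Write $\psi(y)=\int e^{ity}\hat\psi(t)\,dt$. Then $K\psi(z)=\int e^{itz}\varphi(t)\hat\psi(t)\,dt$. Define $D$ by $\widehat{D\psi}=i\,\partial(\varphi\hat\psi)/\varphi$. This preserves the real Schwartz functions, and integration by parts gives \eqref{stein}. The equation $(D-z)\chi=\psi$ is solved by
\[
\hat\chi(t)=-\frac{i\,e^{-itz}}{\varphi(t)}\int_{-\infty}^te^{isz}\varphi(s)\hat\psi(s)\,ds.
\]
If $K\psi(z)=0$, this integral is also minus the integral over $(t,\infty)$. So $|\hat\chi(t)|\le C\int_{|s|\ge|t|}|\hat\psi(s)|\,ds$, which decays faster than any power. The equation $i\,\partial\hat\chi=\hat\psi+(z-i\,\partial\varphi/\varphi)\hat\chi$ gives the same decay for all derivatives. The real part of $\chi$ satisfies \eqref{solve}.

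\emph{Example \ref{E2}.} Take $D\psi=-h^{-1}\partial(h\psi/\partial t)$. Integration by parts gives \eqref{stein}. Stein's equation is solved by
\[
\chi(y)=-\frac{\partial t(y)}{h(y)e^{zt(y)}}\int_{\inf\cY}^y\psi(s)h(s)e^{zt(s)}\,ds,
\]
which has compact support when $K\psi(z)=0$. For counts, take $D\psi(0)=0$ and $D\psi(n)=\psi(n-1)h_{n-1}/h_n$. Then \eqref{solve} is the division of the polynomial $\sum_n\psi(n)h_ns^n$ by $s-z$.

\emph{Example \ref{E3}.} The misreporting operator is $R\psi=(1-\pi)\psi+\int\kappa(\cdot,y)\psi(y)\,dy$. It preserves the Schwartz space. On bounded functions its distance from the identity is at most $2\sup\pi<1$, so it is invertible there. If $\psi$ is bounded and $R\psi$ is a Schwartz function, then so is $\psi=\{R\psi-\int\kappa(\cdot,y)\psi(y)\,dy\}/(1-\pi)$.

\emph{Example \ref{E4}.} Take $D\psi=K^{-1}(zK\psi)$. Property \eqref{solve} is again polynomial division.

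For the approximation claim, first mix the given density with the uniform density so that it is bounded away from zero. By Weierstrass's theorem it is then uniformly close to a positive function $1+\sum_{n=1}^Na_n(z)L_n(y)$, with polynomial $a_n$ and Legendre polynomials $L_n$. A small perturbation makes $1,a_1,\dots,a_N$ linearly independent. Extend them to a basis of the polynomials by $a_{N+1},a_{N+2},\dots$, and add $\sum_{n>N}\epsilon_na_n(z)L_n(y)$ with sufficiently small $\epsilon_n>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
(i) Suppose $v\ne0$ satisfies \eqref{add}. Take $\phi=e^{nv'\lambda}$ near the support of $\mu$. Then $\int\{n\|v\|^2+\sum_jc_j(z_j)\}e^{nv'\lambda}\,d\mu=0$. The $c_j(z_j)$ are bounded on the support, so the integrand is positive for large $n$. This is a contradiction.

For the other parts, choose nonzero $b_j\perp f_j$ and put $\cL=\prod_{j=1}^J(b_j'\nabla)$. This operator annihilates every continuous function of a single index, in the sense of distributions. By \eqref{add2}, each $v\in\cE$ satisfies $\cL(v'\nabla\log m)=0$.

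(ii) A nonzero differential operator with constant coefficients is injective on $C_c^\infty(\RR^r)$, as the Fourier transform shows. So the $r$ components of $\cL\nabla\eta$ are linearly independent functions. Choose $r$ points at which their values form a nonsingular matrix $M_1$, with one row per point. Let $M_0$ be the corresponding matrix for $\cL\nabla\log m$. An additive direction for the tilted density satisfies $(M_0+\epsilon M_1)v=0$. The determinant of $M_0+\epsilon M_1$ is a polynomial of degree exactly $r$ in $\epsilon$.

(iii) Write $\log m=q_0+\log(1+e^q)$, where $q_0$ and $q$ are quadratic polynomials and $q$ has Hessian $M$. Choose the $b_j$ with $Mb_j\ne0$. Let $\sigma$ be the logistic function. Then $v'\nabla\log m=v'\nabla q_0+(v'\nabla q)\sigma(q)$. The $n$th derivative of $\sigma$ is a polynomial in $\sigma$ of degree exactly $n+1$. So $\cL(v'\nabla\log m)$ is a polynomial in $\sigma(q)$ whose coefficients are polynomials in $\lambda$. The coefficient of $\sigma(q)^{J+1}$ is a nonzero constant times
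\[
(v'\nabla q)\prod_{j=1}^J(b_j'\nabla q).
\]
Since $q$ is nonconstant, $\sigma(q)$ is not an algebraic function. For $v\in\cE$ this coefficient must therefore vanish identically. No $b_j'\nabla q$ is the zero polynomial, so $v'\nabla q$ is, and $Mv=0$.
\end{proof}

\end{document}
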